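\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate,mathrsfs,parskip}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}
\newtheorem{Remark}[equation]{Remark}

\def\HH{\mathscr{H}}
\def\MM{\mathscr{M}}
\def\KK{\mathscr{K}}
\def\NN{\mathscr{N}}
\def\LL{\mathscr{L}}
\def\XX{\mathscr{X}}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\T{\mathbb{T}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\sing}{\operatorname{sing}}
\newcommand{\Tmax}[1]{T^{\max}_{#1}}
\newcommand{\Tmin}[1]{T^{\min}_{#1}}

\title{Closed Toeplitz operators and range spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
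\keywords{Unbounded Toeplitz operators, range spaces, de Branges--Rovnyak spaces, rigid functions, boundary conditions}
\subjclass[2020]{47B35, 30H10, 30H15, 46E22, 47B25}

\begin{document}

\begin{abstract}
We characterize the closed, densely defined operators on $H^2$ which satisfy the Brown--Halmos relation, answering a question of Sarason. Each has a unique symbol, and is determined by this symbol together with boundary conditions carried by compact sets of measure zero. This rests on a description, for every outer function $F$, of the orthogonal complement of $FH^2$ in the range of $T_{\overline F}$. We also find all self-adjoint Toeplitz operators.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines the closed Toeplitz operators on the Hardy space $H^2$ of the unit disk $\D$. Their domains turn out to be multiples of range spaces of co-analytic Toeplitz operators. The number of operators having a given symbol is governed by an orthogonal complement in the range space, and we describe this complement in full generality.

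To state the problem, let $S$ be the shift on $H^2$. Brown and Halmos \cite{BH} showed that a bounded operator $T$ satisfies $S^*TS=T$ precisely when it is a Toeplitz operator with a bounded symbol. We call $T$ a {\em closed Toeplitz operator} if it is closed, densely defined, and
\begin{equation}\label{BH}
S\Dom T\subset \Dom T,\qquad S^*TSf=Tf,\quad f\in\Dom T.
\end{equation}
Sarason \cite{SaU} considered those which also satisfy
\begin{equation}\label{division}
f\in \Dom T,\ f(0)=0\implies S^*f\in\Dom T.
\end{equation}
He asked for a characterization of these operators, and whether each of them is in some sense determined by a symbol. The closed operators which commute with $S$ or $S^*$ are described in \cite{SaU,Su}; see \cite{GRS} for a recent vector-valued development. Rational symbols are treated in \cite{GHJR} and semibounded operators in \cite{Ro,Ya}. Rosenfeld \cite{Rosenfeld} proposed a candidate for the symbol and recovered the operator from it under additional hypotheses. To our knowledge the general question has remained open.

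Our first goal is to answer it. We show (Theorem \ref{main}) that the closed Toeplitz operators are exactly the closures of the maps
$$\gamma p\mapsto \eta p+T_{\overline\psi}\,p,\qquad p \text{ a polynomial},$$
where $\gamma\in H^2$ is outer, $\eta\in H^2$, and $\psi$ belongs to the Smirnov class. Condition \eqref{division} is automatic. The function $\varphi=(\eta+\overline\psi)/\gamma$ on the unit circle $\T$ depends only on the operator and is its symbol. The possible symbols are the functions with $\log^+|\varphi|\in L^1$. In particular, we learn exactly which Toeplitz matrices with square summable columns are closable (Corollary \ref{matrix}).

Different operators can have the same symbol, and this is where range spaces enter. For an outer function $F$, the space $\MM(\overline F)=T_{\overline F}H^2$ contains $\MM(F)=FH^2$. Fricain, Hartmann, and Ross \cite{FHR} studied the orthogonal complement
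\begin{equation}\label{complement}
\MM(\overline F)\ominus\MM(F)=T_{\overline F}\Ker T_{\overline F/F}
\end{equation}
for bounded $F$. They showed that it contains the kernels of the boundary functionals $f\mapsto f^{(\ell)}(\zeta)$ whenever these are bounded, and that such kernels span it when $F$ is a polynomial. See \cite{Dec} for recent decompositions of this type. We attach an outer function $F\in H^2$ to each symbol $\varphi$, and we prove (Theorem \ref{fibre}) that the closed Toeplitz operators with symbol $\varphi$ correspond to the invariant subspaces of an operator on \eqref{complement}. Thus the symbol determines the operator if and only if $F^2$ is a rigid function.

Our second goal is to identify \eqref{complement} for every outer $F\in H^2$. Boundary points do not suffice, but compact null sets do. In Theorem \ref{null} we show that the complement, and each of its invariant subspaces, is generated by functions which are analytic on the Riemann sphere off a compact subset of $\T$ of measure zero. This completes the answer to Sarason's question. It also bears on his conjecture \cite{SaE} that a non-rigid outer function in $H^1$ is divisible in $H^1$ by $(1-I)^2$ for some non-constant inner function $I$. The conjecture was disproved by Inoue \cite{In}; see also \cite{Po}. It predicted that a failure of rigidity is always caused by a singularity on a null set, and we prove that this much is true (Corollary \ref{rigid}). We do not obtain a test for rigidity in terms of $|F|$ alone.

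Finally, we turn to self-adjointness, a problem which goes back to Hartman and Wintner \cite{HW,Ha}. We prove (Theorem \ref{sa}) that a real symbol $\varphi$ belongs to at most one self-adjoint Toeplitz operator. It belongs to one if and only if $\theta=\arg(\varphi+i)$ and its conjugate function $\widetilde\theta$ satisfy
\begin{equation}\label{sa-cond}
\int_\T e^{\widetilde\theta}\sin\theta\,dm=\int_\T e^{-\widetilde\theta}\sin\theta\,dm=\sin\int_\T\theta\,dm .
\end{equation}
Rosenblum's theorem on absolute continuity \cite{Ro} then extends to all self-adjoint Toeplitz operators, semibounded or not.

\section{Some reminders}

Let $m$ be normalized Lebesgue measure on $\T$, let $P_+$ be the projection of $L^2$ onto $H^2$, and put $H^2_-=L^2\ominus H^2$ and $k_\lambda(z)=(1-\overline\lambda z)^{-1}$. We write $\mathcal P$ for the analytic polynomials and $P[\,\cdot\,]$ for the Poisson integral. Our references for function theory are \cite{CMR,Ga}.

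The {\em Smirnov class} $N^+$ consists of the quotients of bounded analytic functions with outer denominators. We identify these with their boundary values and set
$$N^-=\{\overline{zf}:f\in N^+\}.$$
Smirnov's theorem gives $N^+\cap L^2=H^2$ and $N^-\cap L^2=H^2_-$. In particular $N^-\cap H^2=\{0\}$. For $q=\sum q_jz^j\in N^+$, define $T_{\overline q}$ on $\mathcal P$ by $T_{\overline q}z^n=\sum_{j\leqslant n}\overline{q_j}z^{n-j}$. Taking complex conjugates, one checks that
\begin{equation}\label{minus}
\overline q\,p-T_{\overline q}\,p\in N^-,\qquad \big(\overline q-\overline{q(\lambda)}\big)k_\lambda\in N^-,\qquad p\in\mathcal P,\ \lambda\in\D.
\end{equation}

The Cauchy transform of a measure $\rho$ on $\T$ is
$$(C\rho)(z)=\int_\T\frac{d\rho(\zeta)}{1-\overline\zeta z},\qquad z\in\D.$$
It belongs to $H^p$ for all $p<1$. For $\rho\in L^1$ we write $C\rho$ in place of $C(\rho\,dm)$, and we have $\rho-C\rho\in N^-$. For $F,h\in H^2$ we put $T_{\overline F}h=C(\overline Fh)$.

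A {\em pair} $(b,a)$ consists of $a,b\in H^\infty$ with $a$ outer and $|a|^2+|b|^2=1$ on $\T$. The following facts about the de Branges--Rovnyak space $\HH(b)$ are in \cite[Chapters III and IV]{Sa}.

\begin{Proposition}\label{Hb}
Let $(b,a)$ be a pair and $\psi=b/a$. A function $\alpha\in H^2$ belongs to $\HH(b)$ if and only if $T_{\overline b}\alpha=T_{\overline a}\beta$ for some $\beta\in H^2$, that is, $\overline\psi\alpha-\beta\in N^-$. In this case $\|\alpha\|_b^2=\|\alpha\|^2+\|\beta\|^2$. The polynomials are dense in $\HH(b)$.
\end{Proposition}

Together with \eqref{minus}, this shows that each $k_\lambda$ multiplies $\HH(b)$ into itself.

\begin{Proposition}\label{Clark}
The formula $1/(1-b)=C\sigma$ matches the probability measures $\sigma$ on $\T$ with the functions $b$ in the unit ball of $H^\infty$ that vanish at $0$.
\begin{enumerate}
\item The absolutely continuous part of $\sigma$ has density $(1-|b|^2)/|1-b|^2$.
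\item The map $q\mapsto C(q\sigma)/C\sigma$ is a partial isometry of $L^2(\sigma)$ onto $\HH(b)$, with initial space the closure of $\mathcal P$. In particular it is a contraction into $H^2$.
\item If $b$ belongs to a pair, then the measure of $\tau b$ is absolutely continuous for almost every $\tau\in\T$. Moreover $\HH(\tau b)=\HH(b)$ isometrically.
\end{enumerate}
\end{Proposition}

A nonzero $f\in H^1$ is {\em rigid} if its positive multiples are the only nonzero $H^1$ functions with the same argument on $\T$. The rigid functions of norm one are the exposed points of the unit ball of $H^1$. For outer $F\in H^2$, the function $F^2$ is rigid if and only if $\Ker T_{\overline F/F}=\{0\}$ \cite[X-2]{Sa}.

\section{Closed Toeplitz operators}

Let $\LL$ be the class of measurable functions $\varphi$ on $\T$ with $\log^+|\varphi|\in L^1$. For $\varphi\in\LL$, let $a_\varphi$ be an outer function with $|a_\varphi|^2=(1+|\varphi|^2)^{-1}$. Then
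$$a_\varphi H^2=\{f\in H^2:\varphi f\in L^2\}.$$
Define the {\em maximal operator} $\Tmax\varphi$ by declaring, for $f,g\in H^2$, that
\begin{equation}\label{max}
\Tmax\varphi f=g\iff \varphi f-g\in N^-.
\end{equation}
There is at most one such $g$, and $g=P_+(\varphi f)$ when $f\in a_\varphi H^2$. The condition in \eqref{max} is equivalent to $\overline{a_\varphi}(\varphi f-g)\in H^2_-$, that is, to
$$\langle f,P_+(\overline\varphi a_\varphi h)\rangle=\langle g,a_\varphi h\rangle,\qquad h\in H^2.$$
Hence $\Tmax\varphi$ is closed. The {\em minimal operator} $\Tmin\varphi$ is the closure of its restriction to $a_\varphi H^2$, and the last identity says that
\begin{equation}\label{adjoint}
\Tmax\varphi=\big(\Tmin{\overline\varphi}\big)^*.
\end{equation}
If $\varphi f-g=\overline{zq}$ with $q\in N^+$, then $\varphi zf-(zg+\overline{q(0)})\in N^-$. Thus $\Tmax\varphi$ is a closed Toeplitz operator.

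We give $\Dom T$ the graph norm $\|f\|_T^2=\|f\|^2+\|Tf\|^2$. If $T$ satisfies \eqref{BH}, then $TSf-STf$ is a constant $c(f)$, and so
\begin{equation}\label{expansive}
TSf=STf+c(f),\qquad \|Sf\|_T^2=\|f\|_T^2+|c(f)|^2 .
\end{equation}
When $T$ is closable, $c$ is continuous in the graph norm. Otherwise there would be $f_n$ with $\|f_n\|_T\to0$ and $c(f_n)=1$, and then $Sf_n\to0$ while $TSf_n\to1$. So $S$ is bounded in the graph norm, and \eqref{BH} passes to the closure of $T$.

Here is the main result of this section.

\begin{Theorem}\label{main}
For an operator $T$ in $H^2$, the following are equivalent:
\begin{enumerate}[(i)]
\item $T$ is a closed Toeplitz operator.
\item $T$ is closed, $S\Dom T\subset\Dom T$, and $\Tmin\varphi\subset T\subset\Tmax\varphi$ for some $\varphi\in\LL$.
\item There are an outer $\gamma\in H^2$, an $\eta\in H^2$, and a $\psi\in N^+$ such that $T$ is the closure of the map $\gamma p\mapsto\eta p+T_{\overline\psi}\,p$, $p\in\mathcal P$.
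\end{enumerate}
In this case $\varphi$ is unique and equals $(\eta+\overline\psi)/\gamma$. We call it the symbol of $T$. Moreover, $T$ satisfies \eqref{division}, and $T^*$ is a closed Toeplitz operator with symbol $\overline\varphi$. One can choose $\gamma$ and a pair $(b,a)$ with $b(0)=0$ so that multiplication by $\gamma$ is unitary from $\HH(b)$ onto $\Dom T$ and maps $aH^2$ onto $a_\varphi H^2$.
\end{Theorem}

The proof applies Hitt's algorithm \cite{Hi} to the graph of $T$, and requires three lemmas. The first is a vector-valued form of a lemma of Sarason \cite{SaN}; see also \cite{CCP}. We include the short proof.

\begin{Lemma}\label{Hitt}
Let $\Gamma$ be a unit vector in $H^2(\C^2)$ and let $Rx=S^*(x-\langle x,\Gamma\rangle\Gamma)$. For $x\in H^2(\C^2)$ put
$$\alpha_n=\langle R^nx,\Gamma\rangle,\quad e_n=(R^nx-\alpha_n\Gamma)(0),\quad \alpha=\sum_{n\geqslant0}\alpha_nz^n,\quad e=\sum_{n\geqslant0} e_nz^n.$$
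Then $x=\alpha\Gamma+e$ and $\|x\|^2=\|\alpha\|^2+\|e\|^2$.
\end{Lemma}

\begin{proof}
We have $R^nx=\alpha_n\Gamma+e_n+zR^{n+1}x$ and
$$\|R^nx\|^2=|\alpha_n|^2+|e_n|^2+\|R^{n+1}x\|^2.$$
Iterating gives $x=\alpha\Gamma+e$ on $\D$ and $\|x\|^2=\|\alpha\|^2+\|e\|^2+\lim\|R^nx\|^2$. It remains to show that the closed subspace $Z=\{x:R^nx\to0\}$ is all of $H^2(\C^2)$.

First take $x=S^*\Gamma$. By induction,
$$R^nx=S^{*(n+1)}\Gamma-\sum_{k<n}\alpha_kS^{*(n-k)}\Gamma.$$
Let $\Phi=C(|\Gamma|^2)=\sum\langle S^{*n}\Gamma,\Gamma\rangle z^n$. Pairing the last formula with $\Gamma$ gives $z\alpha\Phi=\Phi-1$. Hence
$$z\alpha=1-1/\Phi,\qquad ze=\Gamma/\Phi-\Gamma(0).$$
Since $2\Re\Phi-1=P[|\Gamma|^2]$, we have $|1-1/\Phi|^2+|\Gamma/\Phi|^2=1$ a.e.\ on $\T$. Therefore $\|\alpha\|^2+\|e\|^2=1-|\Gamma(0)|^2=\|x\|^2$, and so $S^*\Gamma\in Z$.

For any $x$, the vector $Rx-S^*x$ is a multiple of $S^*\Gamma$. Thus $S^*x\in Z$ implies $Rx\in Z$, and then $x\in Z$. It follows that $Z$ contains all polynomials.
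\end{proof}

The next lemma does not assume a dense domain. It is close to the models for expansive operators in \cite{AM,LGR}, but we also need a formula for $T$.

\begin{Lemma}\label{model}
Let $T$ be a closed operator which satisfies \eqref{BH}, let $D=\Dom T$, and suppose that $SD$ has codimension one in $D$. Then there are a nonzero $\gamma\in D$ and a pair $(b,a)$ with $b(0)=0$ such that, with $\eta=T\gamma$, $\psi=b/a$, and $\varphi=(\eta+\overline\psi)/\gamma\in\LL$:
\begin{enumerate}
\item multiplication by $\gamma$ is unitary from $\HH(b)$ onto $D$;
\item $T\subset\Tmax\varphi$, and $T(\gamma p)=\eta p+T_{\overline\psi}\,p$ for $p\in\mathcal P$;
\item $\{f\in D:\varphi f\in L^2\}=\gamma aH^2$, and $\gamma a\in H^\infty$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By \eqref{expansive}, $SD$ is closed in $D$. Let $\gamma$ be a unit vector in $D\ominus SD$, and apply Lemma \ref{Hitt} with $\Gamma=(\gamma,\eta)$ and $x=(f,Tf)$, where $f\in D$. We have $f-\langle f,\gamma\rangle_T\gamma=Sf_1$ for some $f_1\in D$, and \eqref{expansive} gives
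$$x-\langle x,\Gamma\rangle\Gamma=(zf_1,\,zTf_1+c(f_1)).$$
Thus $Rx=(f_1,Tf_1)$ is again in the graph, and the first coordinate of $e_0$ is zero. By induction $e=(0,\beta)$ for some $\beta\in H^2$, and so
\begin{equation}\label{coordinates}
f=\gamma\alpha,\qquad Tf=\eta\alpha+\beta,\qquad \|f\|_T^2=\|\alpha\|^2+\|\beta\|^2.
\end{equation}

The pairs $(\alpha,\beta)$ which arise form a closed subspace $\XX$ of $H^2(\C^2)$. It is $S^*$-invariant, since $f_1$ yields $(S^*\alpha,S^*\beta)$. By \eqref{coordinates}, it contains no $(0,\beta)$ with $\beta\ne0$, and every polynomial occurs as an $\alpha$. The Beurling--Lax theorem gives $\XX^\perp=\Theta H^2(\C^r)$ with $\Theta$ inner and $r\leqslant2$. Since $(0,1)\notin\XX$, we have $r\neq0$. If $r=2$, then $(\det\Theta,0)\in\XX^\perp$, so the inner function $\det\Theta$ is orthogonal to $\mathcal P$, which is absurd. Hence $\Theta$ is a column $(-b,a)$ with $|a|^2+|b|^2=1$, and
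$$\XX=\{(\alpha,\beta):T_{\overline b}\alpha=T_{\overline a}\beta\}.$$
Since $\XX$ contains no nonzero $(0,\beta)$, the operator $T_{\overline a}$ is injective and $a$ is outer. Since $f=\gamma$ yields $(1,0)$, we have $b(0)=0$. Proposition \ref{Hb} now gives (1). Also
\begin{equation}\label{defect}
\varphi f-Tf=\overline\psi\alpha-\beta\in N^-,
\end{equation}
which together with \eqref{minus} gives (2).

By \eqref{defect}, $\varphi f\in L^2$ if and only if $\psi\alpha\in L^2$, that is, $\alpha\in aH^2$. Every such $\alpha$ lies in $\HH(b)$, with $\beta=P_+(\overline\psi\alpha)$. Finally $\gamma aH^2\subset H^2$ forces $\gamma a\in H^\infty$.
\end{proof}

\begin{Lemma}\label{unique}
Let $\varphi_1,\varphi_2\in\LL$ and $f\ne0$. If $\Tmax{\varphi_1}$ and $\Tmax{\varphi_2}$ are defined and agree on $f\mathcal P$, then $\varphi_1=\varphi_2$ a.e.
\end{Lemma}

\begin{proof}
We have $z^n(\varphi_1-\varphi_2)f\in N^-$ for all $n\geqslant0$. So the conjugate of $(\varphi_1-\varphi_2)f$ lies in $z^{n+1}N^+$ for all $n$, and is zero.
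\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$(i)\implies(ii)$: Let $D=\Dom T$. For nonzero $f\in D$, let $D_f$ be the closure of $f\mathcal P$ in $D$. The space $SD_f$ is closed and contained in $D_f$, so $D_f=\C f+SD_f$. Every element of $SD_f$ vanishes at $0$ to a higher order than $f$ does, so $f\notin SD_f$. Lemma \ref{model} therefore applies to $T|_{D_f}$. Call the resulting functions $\gamma_f,a_f,b_f,\varphi_f$, and put $m_f=\gamma_fa_f$. Then $m_f\in H^\infty$ and $m_fH^2\subset D_f$.

For two nonzero $f,g\in D$ we have $m_fm_g\mathcal P\subset D_f\cap D_g$. By Lemma \ref{unique}, all the $\varphi_f$ are equal to one function $\varphi$. Hence $T\subset\Tmax\varphi$, and the same lemma shows that $\varphi$ is unique.

The map $h\mapsto a_\varphi h$ is bounded from $H^2$ into $\Dom\Tmax\varphi$. Therefore $\{h\in H^2:a_\varphi h\in D\}$ is a closed $S$-invariant subspace of $H^2$. It contains every $m_f/a_\varphi$, by Lemma \ref{model}(3). By Beurling's theorem it equals $JH^2$, where the inner function $J$ divides every $\gamma_f$, and thus every $f\in D$. As $D$ is dense, $J$ is constant. So $a_\varphi H^2\subset D$, and $\Tmin\varphi\subset T$.

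$(i)\implies(iii)$: We first prove \eqref{division}. Let $f\in D$ be nonzero with $f(0)=0$. Then $m_f(0)=0$, because $m_f\in D_f$. Hence $m_f\in za_\varphi H^2\subset SD$. On the other hand $a_f(0)\ne0$, so $m_f\notin z\gamma_f\HH(b_f)=SD_f$. It follows that $D_f=\C m_f+SD_f\subset SD$, which proves \eqref{division}.

Thus $SD$ has codimension one, and Lemma \ref{model} applies to $T$ itself. The function $\gamma$ is outer since $D=\gamma\HH(b)$ is dense. The density of $\mathcal P$ in $\HH(b)$ gives $(iii)$, and we also obtain the last assertion of the theorem.

$(ii)\implies(i)$: This is clear, since $\Tmax\varphi$ satisfies \eqref{BH}.

$(iii)\implies(i)$: By \eqref{minus}, the map in $(iii)$ is the restriction of $\Tmax\varphi$, with $\varphi=(\eta+\overline\psi)/\gamma$, to the dense $S$-invariant subspace $\gamma\mathcal P$. Its closure is therefore a closed Toeplitz operator with symbol $\varphi$.

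It remains to consider $T^*$. By \eqref{adjoint} it lies between $\Tmin{\overline\varphi}$ and $\Tmax{\overline\varphi}$. Let $h\in\Dom T^*$. For $f=Sf_1\in SD$ we have
$$\langle Tf,Sh\rangle=\langle Tf_1,h\rangle=\langle f,ST^*h\rangle.$$
By \eqref{division}, the functional $f\mapsto\langle Tf,Sh\rangle-\langle f,ST^*h\rangle$ on $D$ is a multiple of $f\mapsto f(0)$. Hence $Sh\in\Dom T^*$, and $T^*$ satisfies $(ii)$.
\end{proof}

\begin{Corollary}\label{matrix}
Suppose $\sum_{n\geqslant0}|t_n|^2<\infty$. The matrix $(t_{j-k})_{j,k\geqslant0}$ defines a closable operator on $\mathcal P$ if and only if $\sum_{n\geqslant1}\overline{t_{-n}}z^n$ is the Taylor series of a function in $N^+$.
\end{Corollary}

\begin{proof}
Sufficiency is the case $\gamma=1$ of Theorem \ref{main}$(iii)$. Conversely, if the operator is closable, then its closure $T$ is a closed Toeplitz operator, with some symbol $\varphi$. We have $\varphi-T1=\overline q$ with $q\in zN^+$. By \eqref{minus}, $Tz^n=z^nT1+T_{\overline q}z^n$. Evaluating at $0$ gives $t_{-n}=\overline{q_n}$ for $n\geqslant1$.
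\end{proof}

\section{Range spaces}

We now ask which operators share a symbol. We begin with an example.

\begin{Example}
Let $\varphi=1/(1-z)$. Then $\Tmin\varphi$ is multiplication by $\varphi$ on $(1-z)H^2$. On $\T$ we also have $\varphi=-\overline z/(1-\overline z)\in N^-$. Thus $1\in\Dom\Tmax\varphi$, and the minimal and maximal operators differ. They correspond to reading the same boundary function as analytic or as co-analytic.
\end{Example}

Let $F\in H^2$ be outer and $w=|F|^2$. The closure of $\mathcal P$ in $L^2(w)$ is
$$H^2(w)=F^{-1}H^2=N^+\cap L^2(w).$$
The {\em range space} $\MM(\overline F)=T_{\overline F}H^2$ consists of the functions $f=C(qw)$ with $q\in H^2(w)$, and is normed by $\|f\|_{\overline F}=\|q\|_w$. For bounded $F$ it is the space studied in \cite{FHR}. The pairing
$$[f,g]=\int_\T q\,\overline g\,w\,dm=\langle f,C(gw)\rangle_{\overline F},\qquad g\in H^2(w),$$
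identifies its dual with $H^2(w)$. Note that $[f,z^n]$ is the $n$-th Taylor coefficient of $f$. Note also that the same formulas for $f$ and $[f,g]$ may be used with any $q\in L^2(w)$, since projecting $q$ onto $H^2(w)$ changes neither.

The backward shift $Bg=(g-g(0))/z$ is bounded on $H^2(w)$. By comparing Taylor coefficients we see that $S$ acts on $\MM(\overline F)$ and that
\begin{equation}\label{dual}
[Sf,g]=[f,Bg].
\end{equation}
For $h\in H^2$, the choice $q=h/\overline F$ shows that $Fh\in\MM(\overline F)$ and $[Fh,g]=\int Fh\overline g\,dm$. This vanishes for all $h$ precisely when $F\overline g\in zH^2$. Hence the annihilator of $\MM(F)=FH^2$ is the closed $B$-invariant subspace
\begin{equation}\label{K}
\KK(F):=N^+\cap N^-\cap L^2(w)=F^{-1}\Ker T_{\overline F/F}.
\end{equation}
The unitary map $g\mapsto C(gw)$ carries $\KK(F)$ onto the complement \eqref{complement}.

\begin{Theorem}\label{fibre}
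Let $\varphi\in\LL$. There are outer functions $F$ and $G$, with $\|F\|=1$, such that multiplication by $G$ is unitary from $\MM(\overline F)$ onto $\Dom\Tmax\varphi$ and maps $\MM(F)$ onto $a_\varphi H^2$. The closed Toeplitz operators with symbol $\varphi$ are the restrictions of $\Tmax\varphi$ to the spaces
\begin{equation}\label{bc}
\{Gf: f\in\MM(\overline F),\ [f,g]=0\text{ for all }g\in\NN\},
\end{equation}
where $\NN$ runs through the closed $B$-invariant subspaces of $\KK(F)$. Different subspaces give different operators. In particular, $\varphi$ is the symbol of only one operator if and only if $F^2$ is rigid. Every outer $F$ of norm one arises from some $\varphi$.
\end{Theorem}

\begin{proof}
Apply Theorem \ref{main} to $\Tmax\varphi$ to obtain $\gamma$ and $(b,a)$. Choose $\tau$ as in Proposition \ref{Clark}(3), and put
$$F=\frac{a}{1-\tau b},\qquad G=\gamma(1-\tau b).$$
The measure of $\tau b$ is $|F|^2dm$. By Proposition \ref{Clark}(2), multiplication by $1-\tau b$ is unitary from $\MM(\overline F)$ onto $\HH(b)$, and it maps $FH^2$ onto $aH^2$. This proves the first assertion.

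By Theorem \ref{main}, the operators with symbol $\varphi$ now correspond to the closed $S$-invariant subspaces of $\MM(\overline F)$ which contain $\MM(F)$. By \eqref{dual} and \eqref{K}, these are the annihilators of the subspaces $\NN$. There is only one of them exactly when $\KK(F)=\{0\}$, that is, when $F^2$ is rigid.

Finally, given $F$, define $b$ by $1/(1-b)=C(|F|^2)$ and put $a=(1-b)F$. Then $(b,a)$ is a pair. For $\varphi=\overline b/\overline a$, Proposition \ref{Hb} gives $\Dom\Tmax\varphi=\HH(b)$ isometrically, and we may take $G=1-b$.
\end{proof}

\section{The orthogonal complement}

In this section we identify $\KK(F)$ and show that the conditions in \eqref{bc} are boundary conditions.

Each $g\in\KK(F)$ extends to $|z|>1$ by the formula $g(z)=\overline{g^\#(1/\overline z)}$, where $g^\#\in zN^+$ has boundary values $\overline g$. The extended function is analytic off $\T$, vanishes at infinity, and has the same non-tangential limits from both sides almost everywhere. Since $Fg$ and $Fg^\#$ belong to $H^2$,
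\begin{equation}\label{growth}
|g(z)|+|g(1/\overline z)|\leqslant\frac{2\|g\|_w}{|F(z)|\sqrt{1-|z|^2}},\qquad z\in\D.
\end{equation}
Let $\sing g$ be the compact set of points of $\T$ near which the extended function fails to be analytic.

For $p\in\mathcal P$ we have
$$[p,g]=\frac1{2\pi i}\int_{|z|=2}p(z)\,\overline{g(1/\overline z)}\,\frac{dz}z,$$
and the contour can be shrunk to any neighborhood of $\sing g$. In this sense the condition $[f,g]=0$ is {\em carried by} $\sing g$. The functionals $f\mapsto f^{(\ell)}(\zeta)$ of \cite{FHR} come from $g=\ell!\,z^\ell(1-\overline\zeta z)^{-\ell-1}$, for which $\sing g=\{\zeta\}$.

\begin{Theorem}\label{null}
Let $F\in H^2$ be outer, and let $\NN$ be a closed $B$-invariant subspace of $\KK(F)$. Then the functions $g\in\NN$ with $m(\sing g)=0$ are dense in $\NN$.
\end{Theorem}

We need two preliminary lemmas.

\begin{Lemma}\label{quotient}
If $g\in\NN$ and $\lambda\in\C\setminus\T$, then $Q_\lambda g:=(g-g(\lambda))/(z-\lambda)$ belongs to $\NN$.
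\end{Lemma}

\begin{proof}
The function $Q_\lambda g$ is of Smirnov class on both sides of $\T$ and vanishes at infinity, so it lies in $\KK(F)$. Let $q\in L^2(w)$ be orthogonal to $\NN$, and put
$$\Psi(\lambda)=\langle Q_\lambda g,q\rangle_w=\int_\T\frac{g\overline qw}{\zeta-\lambda}\,dm-g(\lambda)\int_\T\frac{\overline qw}{\zeta-\lambda}\,dm.$$
For small $\lambda$ we have $Q_\lambda g=\sum\lambda^nB^{n+1}g\in\NN$. Hence $\Psi=0$ on $\D$. By Fatou's jump theorem, the two terms on the right have the same jump $\overline\zeta g\overline qw$ across $\T$, almost everywhere. So on $|\lambda|>1$, the function $\Psi$ is a Nevanlinna function with zero boundary values. It therefore vanishes there too.
\end{proof}

\begin{Lemma}\label{closed}
If $X\subset\T$ is compact, then $\{g\in\KK(F):\sing g\subset X\}$ is closed.
\end{Lemma}

\begin{proof}
Let $\zeta_0\in\T\setminus X$. Choose a closed arc $J$, disjoint from $X$, which contains $\zeta_0$ in its interior and has endpoints where $1/F$ has finite radial limits. By \eqref{growth}, each $g$ in our set satisfies $|g(z)|\lesssim\|g\|_w\,|1-|z||^{-1/2}$ on the boundary of $\{r\zeta:\zeta\in J,\ 1/2\leqslant r\leqslant2\}$. This bound is integrable. By Cauchy's formula, norm convergence within our set implies uniform convergence near $\zeta_0$.
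\end{proof}

The main step applies Vitushkin's localization operator \cite{Vi} to the complementary regions of a Privalov sawtooth.

\begin{Lemma}\label{step}
For $g\in\NN$ and $\varepsilon>0$, there is an $h\in\NN$ with
$$\|g-h\|_w<\varepsilon,\qquad \sing h\subset\sing g,\qquad m(\sing h)<\varepsilon.$$
\end{Lemma}

\begin{proof}
We may assume $\varepsilon<1/(2\pi)$. Put $W=1+w$, and consider the double cones
$$\Omega(e^{it_0})=\{e^{s+it}:|t-t_0|\leqslant|s|\leqslant1,\ s\neq0\}.$$
The functions $g$, $CW$, and $P[|g|^2w]$ are non-tangentially bounded almost everywhere. So there are a compact set $E\subset\T$ with $m(\T\setminus E)<\varepsilon$ and a constant $A$ such that, with $\Omega=\bigcup_{\zeta\in E}\Omega(\zeta)$,
\begin{equation}\label{bounds}
|g|\leqslant A\ \text{ on }\Omega,\qquad |CW|+P[|g|^2w]\leqslant A\ \text{ on }\Omega\cap\D.
\end{equation}
Note that $P[w]\leqslant2|CW|$, and that $\Omega$ is invariant under $\lambda\mapsto1/\overline\lambda$. Implied constants below may depend on $A$.

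{\em The cut-off functions.} Let $I_j$ be the components of $\T\setminus E$, and let $d(t)\leqslant1/2$ be the angular distance from $e^{it}$ to $E$. Fix a smooth function $\kappa$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define
$$\chi_j(e^{s+it})=\kappa\big(|s|/d(t)\big)\quad\text{if }e^{it}\in I_j,$$
and let $\chi_j=0$ elsewhere. This function is bounded, compactly supported, and locally Lipschitz away from the endpoints of $I_j$. Its gradient is $O(1/|s|)$ on
$$\Delta_j=\{e^{s+it}:e^{it}\in I_j,\ d(t)\leqslant|s|\leqslant2d(t)\}\subset\Omega,$$
and vanishes almost everywhere off $\Delta_j$. Let $\nu_j$ be the measure with density $\pi^{-1}\overline\partial\chi_j$ with respect to area. Integrating first in $s$, we find that $\sum_j|\nu_j|$ gives mass $O(m(J))$ to the sector over any arc $J$. Thus its part in $\D$, and the reflection of its part outside $\D$, are Carleson measures. We also have $\|\nu_j\|\lesssim m(I_j)$. In particular $\chi_j\in W^{1,1}(\C)$, and the Cauchy--Pompeiu formula gives
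\begin{equation}\label{Pompeiu}
\chi_j(z)=\int\frac{d\nu_j(\lambda)}{z-\lambda},\qquad z\notin\T.
\end{equation}

{\em The pieces of $g$.} For $\lambda=e^{s+it}\in\Omega$, the bounds \eqref{bounds} give
$$\|Q_\lambda g\|_w^2\leqslant2\int_\T\frac{|g|^2w+A^2w}{|\zeta-\lambda|^2}\,dm\lesssim\frac1{|s|}.$$
Moreover $\int|s|^{-1/2}d|\nu_j|\lesssim\int_{I_j}d(t)^{-1/2}dt<\infty$. By Lemma \ref{quotient}, the Bochner integral
\begin{equation}\label{piece}
g_j=\int Q_\lambda g\,d\nu_j(\lambda)
\end{equation}
belongs to $\NN$. By \eqref{growth} it can be evaluated pointwise off $\T$, and \eqref{Pompeiu} yields
$$g_j=\chi_jg-u_j,\qquad u_j(z)=\int\frac{g(\lambda)}{z-\lambda}\,d\nu_j(\lambda).$$
The function $u_j$ is analytic near every point of $\T$ except the endpoints of $I_j$. So $\sing g_j\subset\overline{I_j}$, and $g_j=1_{I_j}g-u_j$ a.e.\ on $\T$. Near a point of $\T\setminus\sing g$, the functions $Q_\lambda g$, $\lambda\in\Delta_j$, are analytic and uniformly bounded. Hence \eqref{piece} shows that
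\begin{equation}\label{support}
\sing g_j\subset\overline{I_j}\cap\sing g.
\end{equation}

{\em Convergence.} We claim that, for every finite set $\Lambda$ of indices,
\begin{equation}\label{estimate}
\Big\|\sum_{j\in\Lambda}u_j\Big\|_{L^2(W)}^2\lesssim\sum_{j\in\Lambda}m(I_j).
\end{equation}
It is enough to test against bounded $q$ of norm one in $L^2(W)$ which vanish near the endpoints of the arcs involved. For such $q$, Fubini's theorem gives
$$\int_\T\sum_{j\in\Lambda}u_j\,qW\,dm=\sum_{j\in\Lambda}\int g(\lambda)V(\lambda)\,d\nu_j(\lambda),\qquad V(\lambda)=\int_\T\frac{qW}{\zeta-\lambda}\,dm.$$
For $|\lambda|<1$ we have $V(\lambda)=C(\overline\zeta qW)(\lambda)$, while for $|\lambda|>1$ we have $|V(\lambda)|\leqslant|C(\overline qW)(1/\overline\lambda)|$. Apply Proposition \ref{Clark}(2) to $W\,dm/\|W\|_1$. It shows that each of these Cauchy transforms is $CW$ times a function of norm at most one in $H^2$. By \eqref{bounds} and Carleson's embedding theorem, $\sum_j\int|V|^2d|\nu_j|\lesssim1$. The Cauchy--Schwarz inequality now gives \eqref{estimate}.

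Thus $\sum u_j$ converges in both $L^2(w)$ and $L^2$. Consequently $\sum g_j$ converges in $\NN$, and
$$g-\sum_jg_j=1_Eg+\sum_ju_j\quad\text{a.e.\ on }\T.$$
The left side lies in $N^+\cap N^-$. The right side lies in $L^2$, because $|g|\leqslant A$ a.e.\ on $E$. Since $H^2\cap H^2_-=\{0\}$, we conclude that $g=\sum g_j$. By \eqref{support}, a sufficiently long partial sum is the required $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{null}]
Let $h_0\in\NN$ and $\varepsilon>0$. Lemma \ref{step} gives $h_1,h_2,\ldots$ in $\NN$ such that $\|h_n-h_{n-1}\|_w<2^{-n}\varepsilon$ and the compact sets $X_n=\sing h_n$ decrease, with $m(X_n)<2^{-n}\varepsilon$. The limit $h\in\NN$ is within $\varepsilon$ of $h_0$. By Lemma \ref{closed}, $\sing h$ is contained in every $X_n$.
\end{proof}

Combining Theorems \ref{fibre} and \ref{null}, we obtain the following.

\begin{Corollary}
Every closed Toeplitz operator is obtained from the maximal operator of its symbol by imposing conditions $[f,g]=0$, each carried by a compact null set. Furthermore, for every outer $F\in H^2$,
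$$\MM(\overline F)=\overline{\MM(F)}\oplus\bigvee\big\{T_{\overline F}(Fg):g\in\KK(F),\ m(\sing g)=0\big\},$$
where the closures and the orthogonal sum are taken in $\MM(\overline F)$.
\end{Corollary}

\begin{Example}
Let $\mu$ be a singular probability measure. Then $F=1/C\mu$ has the form $1-I$ with $I$ inner, and $\Ker T_{\overline F/F}=H^2\ominus IH^2$. By Proposition \ref{Clark}(2), $\KK(F)=\{C(q\mu):q\in L^2(\mu)\}$. The set $\sing C(q\mu)$ is the closed support of $q\mu$. So every nonempty compact null set occurs as some $\sing g$. If $\mu$ has full support, then $\sing C\mu=\T$, and so ``dense'' is the most one can say in Theorem \ref{null}.
\end{Example}

Here is the consequence for rigid functions. Without the set $X$, the equivalences follow from Helson's work \cite{He} on real Smirnov functions. The conjecture in \cite{SaE} was that $I_2$ can be taken constant.

\begin{Corollary}\label{rigid}
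For an outer function $f\in H^1$, the following are equivalent:
\begin{enumerate}[(i)]
\item $f$ is not rigid.
\item There are a compact null set $X\subset\T$ and a non-constant $r\in N^+$, analytic on the sphere off $X$ and real on $\T\setminus X$, with $r^2f\in H^1$.
\item There are a compact null set $X\subset\T$ and inner functions $I_1,I_2$, analytic across $\T\setminus X$, such that $I_1/I_2$ is not constant, $I_1-I_2$ is outer, and $f/(I_1-I_2)^2\in H^1$.
\end{enumerate}
\end{Corollary}

\begin{proof}
$(i)\implies(ii)$: Write $f=F^2$. Theorem \ref{null} gives a nonzero $g\in\KK(F)$ with $X=\sing g$ null. Since $g$ is not constant, one of $g+g^\#$ and $i(g-g^\#)$ serves as $r$.

$(ii)\implies(iii)$: Let $O$ be outer with $|O|^2=1+r^2$ on $\T$. It extends analytically, without zeros, across $\T\setminus X$. The inner functions $I_1=(r+i)/O$ and $I_2=(r-i)/O$ satisfy $I_1-I_2=2i/O$, and $fO^2\in H^1$.

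$(iii)\implies(i)$: The function $r=i(I_1+I_2)/(I_1-I_2)$ is non-constant and real on $\T$. Then $(1+r^2)f\in H^1$ has the same argument as $f$ and is not a multiple of it.
\end{proof}

\section{Self-adjoint Toeplitz operators}

We first find the invertible closed Toeplitz operators. For $u,v\in H^2$, we say that $T_uT_{\overline v}$ is bounded if the map $k_\lambda\mapsto\overline{v(\lambda)}uk_\lambda$ extends to a bounded operator $Y$ on $H^2$. In that case $Yf=u\,C(\overline vf)$ for all $f\in H^2$, and $Y^*=T_vT_{\overline u}$. These are the products in another problem of Sarason, and their boundedness is characterized by the two-weight theorem for the Hilbert transform; see \cite{La}.

\begin{Proposition}\label{inverse}
A bounded operator $Y$ is the inverse of a closed Toeplitz operator $T$ if and only if $Y=T_uT_{\overline v}$ with $u,v\in H^2$ outer. The symbol of $T$ is then $1/(u\overline v)$.
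\end{Proposition}

\begin{proof}
Suppose $Y=T^{-1}$, where $T$ has symbol $\varphi$, and put $u=Y1$. By \eqref{max}, $\varphi u=\overline q$ with $q\in N^+$ and $q(0)=1$. Since $k_\lambda$ multiplies $\Dom T=\gamma\HH(b)$, we have $uk_\lambda\in\Dom T$. By \eqref{minus}, $T(uk_\lambda)=\overline{q(\lambda)}k_\lambda$. As $T$ is injective, $q$ has no zeros. With $v=1/q$ we get $Yk_\lambda=\overline{v(\lambda)}uk_\lambda$. The function $u$ is outer because $Y$ has dense range. Next, $Y^*1=\overline{u(0)}v$, so $v\in H^2$, and $v$ is outer because $1/v\in N^+$.

Conversely, let $Y=T_uT_{\overline v}$ be bounded with $u,v$ outer. Both $Y$ and $Y^*$ have dense range, so $T=Y^{-1}$ is closed and densely defined. Put $\varphi=1/(u\overline v)\in\LL$. For $f\in H^2$,
$$\varphi Yf-f=\big(C(\overline vf)-\overline vf\big)/\overline v\in N^-,$$
so $T\subset\Tmax\varphi$. Finally, $YSf-SYf$ is a multiple of $u=Y1/\overline{v(0)}$. Hence the range of $Y$ is $S$-invariant.
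\end{proof}

By Theorem \ref{main}, a self-adjoint Toeplitz operator has a real symbol. Let $\varphi\in\LL$ be real. Put $\theta=\arg(\varphi+i)\in(0,\pi)$, so that $\sin\theta=1/|\varphi+i|$. Let $\Phi$ be the outer function with boundary values $e^{i\theta-\widetilde\theta}$, where $\widetilde\theta$ has mean zero. Let $s$ be outer with $|s|^2=\sin\theta$, and set
$$u=s\Phi^{-1/2},\qquad v=s\Phi^{1/2}.$$
Then $u\overline v=1/(\varphi+i)$ on $\T$. Both $-1/\Phi$ and $\Phi$ map $\D$ into the upper half-plane, so
$$\Im(-1/\Phi)=P[\sigma_1],\qquad \Im\Phi=P[\sigma_2]$$
for positive measures $\sigma_1,\sigma_2$. Each has mass $\sin\int\theta\,dm$. Their absolutely continuous parts have the densities
$$|u|^2=e^{\widetilde\theta}\sin\theta,\qquad |v|^2=e^{-\widetilde\theta}\sin\theta.$$
Hence $u,v\in H^2$, and \eqref{sa-cond} says that the singular parts $\sigma_1^s$ and $\sigma_2^s$ vanish.

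\begin{Theorem}\label{sa}
Let $\varphi\in\LL$ be real.
\begin{enumerate}
\item There is at most one self-adjoint Toeplitz operator $T$ with symbol $\varphi$. There is one if and only if \eqref{sa-cond} holds, and then $(T+i)^{-1}=T_uT_{\overline v}$.
\item If $T$ exists and $\varphi$ is not constant, then $T$ is absolutely continuous. Its spectrum is the closure in $\mathbb R$ of $(\operatorname{ess\,inf}\varphi,\operatorname{ess\,sup}\varphi)$.
\item The deficiency subspaces of $\Tmin\varphi$ are $u\KK(u)$ and $v\KK(v)$. Thus $\Tmin\varphi$ is self-adjoint if and only if $u^2$ and $v^2$ are rigid.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1): For a finite sum $f=\sum c_jk_{\lambda_j}$, let $Yf=uT_{\overline v}f$, where $T_{\overline v}f=\sum c_j\overline{v(\lambda_j)}k_{\lambda_j}$. With $H=-1/\Phi$ we have $u=-vH$, and the Herglotz formula gives
$$\frac{H(\mu)-\overline{H(\lambda)}}{2i(1-\overline\lambda\mu)}=\int_\T k_\lambda\overline{k_\mu}\,d\sigma_1 .$$
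It follows that $-\Im\langle Yf,f\rangle=\int|T_{\overline v}f|^2d\sigma_1$. Since $\|Yf\|^2=\int|T_{\overline v}f|^2|u|^2dm$,
$$\|f-2iYf\|^2=\|f\|^2-4\int_\T|T_{\overline v}f|^2\,d\sigma_1^s.$$
So $Y=T_uT_{\overline v}$ is bounded, and $U=I-2iY$ is an isometry if and only if $\sigma_1^s=0$. The same computation with $Y^*=T_vT_{\overline u}$ and $v=u\Phi$ gives
$$\|U^*f\|^2=\|f\|^2-4\int_\T|T_{\overline u}f|^2\,d\sigma_2^s.$$
By Proposition \ref{inverse}, $T_0=Y^{-1}-i$ is a closed Toeplitz operator with symbol $\varphi$, and $U$ is its Cayley transform. Hence $T_0$ is self-adjoint if and only if \eqref{sa-cond} holds.

Now let $T$ be any self-adjoint Toeplitz operator with symbol $\varphi$. By Proposition \ref{inverse}, $(T+i)^{-1}=T_{u_1}T_{\overline{v_1}}$ with $u_1,v_1$ outer and $u_1\overline{v_1}=1/(\varphi+i)$. The number
$$\langle(T+i)^{-1}k_\lambda,k_\lambda\rangle=u_1(\lambda)\overline{v_1(\lambda)}\,\|k_\lambda\|^2$$
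has negative imaginary part. Thus $v_1/u_1$ maps $\D$ into the upper half-plane. Its argument is a bounded harmonic function with boundary values $\theta$, and so $v_1/u_1=c\Phi$ for some $c>0$. Since $|u_1v_1|=|uv|$, we get $u_1=\tau c^{-1/2}u$ and $v_1=\tau c^{1/2}v$ with $|\tau|=1$. Therefore $T=T_0$.

(2): We follow Rosenblum \cite{Ro}. Observe that $u(\lambda)\overline{v(\lambda)}=\exp(-P[\log(\varphi+i)](\lambda))$. Let $\omega=x+iy$ with $y>0$. Applying (1) to $(T-x)/y$ and taking conjugates gives
$$M(\omega):=\frac{\langle(T-\omega)^{-1}k_\lambda,k_\lambda\rangle}{\|k_\lambda\|^2}=\exp\Big(-\int_\T\log(\varphi-\omega)\,dm_\lambda\Big),$$
where $m_\lambda$ is harmonic measure at $\lambda$. So $\arg M$ is the Poisson integral, in the upper half-plane, of $\pi\xi$, where $\xi(x)=m_\lambda\{\varphi<x\}$.

The function $\xi$ is monotone, and its jumps are smaller than $1$ because $\varphi$ is not constant. Hence each real point is the center of a half-disk in which $M$ takes values in a sector of angle less than $\pi$. There $|M|^p$ has a harmonic majorant for some $p>1$. The spectral measure of $k_\lambda/\|k_\lambda\|$ is therefore absolutely continuous, with density $\pi^{-1}|M|\sin\pi\xi$. Up to a null set, this density is positive exactly between the essential bounds of $\varphi$. Since the $k_\lambda$ span $H^2$, (2) follows.

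(3): By \eqref{adjoint}, the deficiency subspaces are $\Ker(\Tmax\varphi\pm i)$. A function $f\in H^2$ lies in $\Ker(\Tmax\varphi+i)$ if and only if $f/(u\overline v)\in N^-$. Since $v$ is outer, this means that $f/u\in\KK(u)$. For the other sign, interchange $u$ and $v$.
\end{proof}

\begin{Example}
If $\varphi$ is bounded above or below, then $\Phi$ and $1/\Phi$ take values in sectors of angle less than $\pi$. They belong to $H^1$, and so \eqref{sa-cond} holds. On the other hand, let
$$\varphi(e^{it})=|t|^{-1/4}\operatorname{sgn}t,\qquad 0<|t|<\pi.$$
Near $t=0$, the function $\theta$ is the sum of a H\"older function and a jump of size $\pi$. Hence one of $|\Phi(r)|^{\pm1}$ is comparable to $1/(1-r)$, and the corresponding measure has an atom at $1$. This symbol belongs to $L^2$, yet its Hermitian Toeplitz matrix has no self-adjoint extension which is a Toeplitz operator.
\end{Example}

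\end{document}
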